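\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{definition}[prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A restriction estimate in $\RR^3$ using rectangles and bushes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the extension operator of the
truncated paraboloid in $\RR^3$ maps $L^\infty$ to $L^p$ for every $p>3+1/5$.
This includes Wang's range $p>3+3/13$. The proof follows a scheme of Wang and Wu.
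In place of decoupling theory it uses a weighted $L^4$ inequality that comes
directly from orthogonality. It needs neither dyadic pigeonholing nor
$\epsilon$--removal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give an elementary proof of a theorem of Wang \cite{Wang} on Fourier
restriction to the paraboloid in $\RR^3$.

\begin{definition}
The extension of a compactly supported function $f\in L^2(\RR^2)$ is
\[
Ef(x,t):=\int_{\RR^2}e^{i(x\cdot\xi+t|\xi|^2)}f(\xi)\,d\xi,
\qquad (x,t)\in\RR^2\times\RR .
\]
\end{definition}

For bounded data in three dimensions, Stein's conjecture reads as follows.

\begin{conj}[Stein \cite{Stein}]
If $p>3$, then every $f$ supported in the unit disk satisfies
\begin{equation}\label{eq: rest}
\|Ef\|_{L^p(\RR^3)}\le C_p\|f\|_{L^\infty}.
\end{equation}
\end{conj}

Tao's bilinear theorem \cite{Tao2} gives \eqref{eq: rest} for $p>3+1/3$. The
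threshold was lowered to $3+5/17$ by Bourgain and Guth \cite{BG}, and to $3+1/4$
by Guth \cite{Guth}, who used polynomial partitioning. Wang \cite{Wang} reached
$3+3/13$ by combining iterated partitioning with Wolff's two ends argument
\cite{Wolff}. Wang and Wu then obtained $3+3/14$ in \cite{WW1} and $3+1/7$ in
\cite{WW2}, the latter from refined decoupling and the planar Furstenberg set
estimate. The full range $p>3$ is announced in the recent preprint \cite{OpenAI}.
The exponent below is therefore not new. Our aim is a simple proof.

\begin{theorem}\label{thm: main}
Inequality \eqref{eq: rest} is true for every $p>3+1/5$, and in particular for
every $p>3+3/13$.
\end{theorem}

As in \cite{Guth,Wang}, we induct on an estimate in which local $L^2$ averages
take the place of $\|f\|_{L^\infty}$.

\begin{theorem}\label{thm: induction}
Let $16/5<p<\infty$. There is a constant $C_p$ such that for every $R\ge1$, every
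interval $I$ of length $R$ and every $f\in L^2$ supported in the unit disk,
\[
\|Ef\|_{L^p(\RR^2\times I)}\le C_p\,\|f\|_{L^2}^{2/p}\,
\sup_\theta\|f\|_{L^2_{avg}(\theta)}^{1-2/p}.
\]
Here $\theta$ runs over all axis-parallel squares of side $R^{-1/2}$, and
$\|f\|_{L^2_{avg}(\theta)}^2:=|\theta|^{-1}\int_\theta|f|^2$.
\end{theorem}

The constant does not depend on $R$. So Theorem~\ref{thm: main} follows by taking
$I=[-R/2,R/2]$ and letting $R\to\infty$, the case $p=\infty$ being trivial.
Theorem~\ref{thm: induction} also strengthens the local estimate of \cite{Wang},
which has a broad norm on the left and a factor $R^\epsilon$ on the right.

The closest earlier argument, and the simplest one known to us, is described in
the introduction of \cite{WW2}. There Wang and Wu obtain $p>16/5$ by combining
refined decoupling in $L^4$, local $L^2$ orthogonality, and a two ends version of
Bourgain's bush estimate \cite{Bourgain}. This plan and this exponent are theirs.
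Their main input is the refined decoupling theorem of Guth, Iosevich, Ou and Wang
\cite{GIOW}, found independently by Du and Zhang. That theorem is deduced, by an
induction on scales, from the Bourgain--Demeter theorem \cite{BD}, whose original
proof uses the multilinear estimates of \cite{BCT}. The argument of \cite{WW2}
also needs dyadic pigeonholing and Tao's $\epsilon$--removal theorem \cite{Tao1}.
We use none of these results. They are replaced by three direct arguments.

\smallskip
\emph{Dividing by the square function.} Let $u$ be a sum of wave packets, and let
$g$ be a slowly varying majorant for the sum of their squares. We prove that
$\int|u|^4/g\lesssim_\epsilon R^\epsilon\int g$. On a set where $g$ is bounded,
this is a refined decoupling inequality. The quotient has two advantages. The
Cauchy--Schwarz inequality splits it among subfamilies of wave packets, so
multiplicities never have to be pigeonholed. Also, the weight $1/g$ varies slowly
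enough to preserve $L^4$ orthogonality, which says that four interacting
frequencies form an approximate rectangle. The short sides of thin rectangles then
serve as the long sides of much smaller ones, and this ends after $O(1/\epsilon)$
steps.

The idea of proving decoupling in $\RR^3$ from $L^4$ orthogonality and thin
rectangles is due to Fan, Staffilani, Wang and Wilson \cite{FSWW} and to Demeter
and Wu \cite{DW}. The paper \cite{DW} also proves a bilinear refined decoupling
theorem in this way, using a broad--narrow analysis, rescaling and a stopping
time. The weight $1/g$, together with a Whitney decomposition as in \cite{TVV},
lets us omit those steps.

\smallskip
\emph{Deleting the heaviest piece of each tube.} From each tube we delete the
short piece on which the total multiplicity has the largest integral, along with
its two neighbors. An estimate for one bush and H\"older's inequality then bound
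the remaining multiplicity in $L^{5/2}$. The geometry is that of Bourgain's bound
$7/3$ for Kakeya sets \cite{Bourgain}, and it rests on C\'ordoba's planar $L^2$
argument \cite{Cordoba}.

\smallskip
\emph{An induction with summable losses.} The deleted pieces are handled by
induction on scales, as in \cite{Wolff,Tao2}. We use wave packets that form a
Parseval frame, and we average over the position of a short time interval. One
step of the induction then costs a factor $1+O(R^{-c})$. The product of these
factors converges, so there is no $R^\epsilon$ to remove.

\smallskip
\textbf{Organization.} Section~\ref{section: prelim} sets up wave packets and
weights. Section~\ref{section: L4} proves the weighted $L^4$ inequality.
Section~\ref{section: bush} proves the multiplicity bound, assuming a lemma about
lines in the plane. We combine the two estimates in Section~\ref{section: global}
and run the induction in Section~\ref{section: proof}. The planar lemma is proved
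in Section~\ref{section: lines}.

\smallskip
\textbf{Notation.} The symbol $|X|$ stands for cardinality or Lebesgue measure.
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with an absolute constant $C$,
and $X\approx Y$ if $X\lesssim Y\lesssim X$. Subscripts list the parameters on
which a constant may depend. An integral without a domain is over the whole
space. Fourier transforms are normalized so that $e^{iz\cdot\zeta}$ has frequency
$\zeta$.

\section{Preliminaries}\label{section: prelim}

We dilate frequencies by $N=R^{1/2}$, so that wave packets have unit width and
last for unit time. Throughout Sections~\ref{section: prelim}--\ref{section: global},
$N\ge2$ and $F\in L^2(\RR^2)$ is supported in $[-N,N]^2$. For $\lambda>0$ put
\[
[F]_\lambda:=\sup_Q\|F\|_{L^2_{avg}(Q)},
\]
where $Q$ runs over all axis-parallel squares of side $\lambda$.

\subsection{Wave packet decomposition}

Let $\Lambda:=\ZZ^2\cap[-2N,2N]^2$. Fix a real function
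$\varphi\in C_c^\infty((-1,1)^2)$ with $\sum_{a\in\ZZ^2}\varphi(\xi-a)^2=1$.

\begin{definition}
For $a\in\Lambda$ and $m\in\ZZ^2$, the tube with direction $a$ and position $m$ is
\[
T=T_{a,m}:=\{(x,t):\ |t|\le2,\ x+2ta-m\in[0,1)^2\}.
\]
We attach to it the function
$\varphi_T(\xi):=(2\pi)^{-1}\varphi(\xi-a)e^{-im\cdot\xi}$ and the coefficient
$c_T:=\langle F,\varphi_T\rangle$. For a set $\TT$ of tubes, let
$F^\TT:=\sum_{T\in\TT}c_T\varphi_T$. Let $\TT_0$ be the set of tubes with
$c_T\ne0$.
\end{definition}

The tubes with a given direction partition $\RR^2\times[-2,2]$. The exact
constants in parts (2) and (3) of the next lemma matter for the induction.

\begin{lemma}\label{lem: frame}
Let $\TT$ be a set of tubes and let $K$ be a positive integer.
\begin{enumerate}
\item $F=F^{\TT_0}$ and $\sum_T|c_T|^2=\|F\|_2^2$. Moreover
$\sum_m|c_{T_{a,m}}|^2\le4[F]_1^2$ for each $a$.
\item $F^\TT$ is supported in $[-N-2,N+2]^2$, and
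$\|F^\TT\|_2^2\le\sum_{T\in\TT}|c_T|^2$.
\item $[F^\TT]_K\le(1+4/K)[F]_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the moment allow all $a\in\ZZ^2$. For any $G\in L^2(\RR^2)$, Parseval's
identity on $a+[-\pi,\pi]^2$ gives
\begin{equation}\label{eq: parseval}
\sum_m|\langle G,\varphi_{T_{a,m}}\rangle|^2=\int|G(\xi)|^2\varphi(\xi-a)^2\,d\xi .
\end{equation}
Summing in $a$ shows that $G\mapsto(\langle G,\varphi_T\rangle)_T$ is an isometry
into $\ell^2$. Its adjoint $(d_T)\mapsto\sum d_T\varphi_T$ is therefore a left
inverse of norm $1$. For $G=F$, the coefficients vanish unless
$\supp\varphi(\cdot-a)$ meets $[-N,N]^2$. These facts and \eqref{eq: parseval}
give (1) and (2).

Let $Q$ be a square of side $K$. Only those $a$ for which
$\supp\varphi(\cdot-a)$ meets $Q$ contribute to $F^\TT$ on $Q$. These supports
lie in the concentric square $Q^+$ of side $K+4$. By (2) and \eqref{eq: parseval},
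\[
\int_Q|F^\TT|^2\le\int_{Q^+}|F|^2\le(K+4)^2[F]_1^2,
\]
which is (3).
\end{proof}

\subsection{Majorants and weights}\label{subsection: weights}

Fix a Schwartz function $\chi$ on $\RR$ with $|\chi|\ge1$ on $[-2,2]$ and
$\supp\widehat\chi\subset[-1,1]$. Let $\TT\subset\TT_0$ be finite and nonempty,
and let $\Lambda_\TT$ be the set of its directions. For $a\in\Lambda_\TT$ define
\begin{align*}
u_a(x,t)&:=\chi(t)\sum_{m:\,T_{a,m}\in\TT}c_{T_{a,m}}E\varphi_{T_{a,m}}(x,t),\\
g_a(x,t)&:=(1+|t|)^{-2}\sum_{m:\,T_{a,m}\in\TT}|c_{T_{a,m}}|^2(1+|x+2ta-m|)^{-3}.
\end{align*}
For $A\subset\Lambda_\TT$ let $u_A:=\sum_{a\in A}u_a$ and $g_A:=\sum_{a\in A}g_a$.
When $A=\Lambda_\TT$ we write simply $u$ and $g$. Thus
\begin{equation}\label{eq: mass}
u=\chi(t)EF^\TT,\qquad\int g\lesssim\|F\|_2^2 .
\end{equation}

The function $\widehat{u_a}$ is smooth, and
\begin{equation}\label{eq: support}
\supp\widehat{u_a}\subset\{(\xi,\tau):\ |\xi-a|\le2,\ |\tau-|\xi|^2|\le1\}.
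\end{equation}
In particular $u_a$ is a Schwartz function. We have
$2\pi|E\varphi_{T_{a,m}}(x,t)|=|E\varphi(x+2ta-m,t)|$, and integration by parts
gives $|E\varphi(y,t)|\lesssim(1+|t|)^3(1+|y|)^{-3}$. Since
$\sum_m(1+|y-m|)^{-3}\lesssim1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq: major}
|u_a|^2\lesssim g_a,\qquad\text{and hence}\qquad|u_A|^2\lesssim|A|\,g_A .
\end{equation}
Finally, $g_a$ is positive and varies slowly:
\begin{equation}\label{eq: slow}
g_a(x+y,t+s)\le(1+|y+2sa|+|s|)^5\,g_a(x,t).
\end{equation}

A slowly varying weight can be replaced by one with compact Fourier support.

\begin{lemma}\label{lem: weight}
Let $L$ be an invertible $d\times d$ matrix. Let $h>0$ be a continuous function on
$\RR^d$ with $h(z+z')\le C_0(1+|Lz'|)^{C_0}h(z)$ for all $z,z'$. For each
$\beta\in\RR$ there is a function $w\approx_{C_0,\beta,d}h^\beta$ whose Fourier
transform is supported in $\{L^{\mathsf T}\zeta:|\zeta|\le1\}$.
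\end{lemma}

\begin{proof}
Take a Schwartz function $\psi\ge0$ with $\int\psi=1$ and with $\widehat\psi$
supported in the unit ball. Let $w$ be the convolution of $h^\beta$ with
$|\det L|\,\psi(L\,\cdot)$. The hypothesis bounds both $h(z+z')/h(z)$ and its
reciprocal by $C_0(1+|Lz'|)^{C_0}$. Hence $h^\beta$ is tempered and
$w\approx h^\beta$. The Fourier support of $w$ lies in that of $\psi(L\,\cdot)$.
\end{proof}

A first consequence is local $L^2$ orthogonality.

\begin{lemma}\label{lem: L2}
For every $t$,
\[
\int|u(x,t)|^2g(x,t)^{3/2}\,dx\lesssim\int g(x,t)^{5/2}\,dx.
\]
\end{lemma}

\begin{proof}
By \eqref{eq: slow} and Lemma~\ref{lem: weight}, there is
$w\approx g(\cdot,t)^{3/2}$ with Fourier support in the unit disk. Then
$\int u_a\overline{u_{a'}}\,w\,dx=0$ unless $|a-a'|\le5$. So
$\int|u|^2w\,dx\lesssim\int\sum_a|u_a|^2w\,dx$, and \eqref{eq: major} finishes
the proof.
\end{proof}

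\section{Rectangles and a weighted $L^4$ inequality}\label{section: L4}

We keep the notation of Subsection~\ref{subsection: weights}.

\begin{prop}\label{prop: L4}
For every $\epsilon>0$,
\[
\int_{\RR^3}\frac{|u|^4}{g}\lesssim_\epsilon N^\epsilon\int_{\RR^3}g .
\]
\end{prop}

Put $\delta:=N^{-\epsilon}$. For bounded $N$ the proposition follows from
\eqref{eq: major}. So in this section we assume that $N$ is large in terms of
$\epsilon$, and in particular that $\delta$ is small. For nonempty
$A,B\subset\Lambda_\TT$, define the number $D(A,B)$ by
\[
\int\frac{|u_Au_B|^2}{g_A+g_B}=D(A,B)\int(g_A+g_B).
\]
By \eqref{eq: major},
\begin{equation}\label{eq: trivial}
D(A,B)\lesssim|A|\,|B| .
\end{equation}

\begin{definition}
Let $\rho\ge1/\delta$. The pair $(A,B)$ is thin of length $\rho$ if there is a
unit vector $n$ such that
\[
\rho\le|a-b|\le6\rho\quad\text{and}\quad|(a-b)\cdot n|\le\delta\rho
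\qquad\text{for all }a\in A,\ b\in B.
\]
For $\rho>0$, let $D(\rho)$ be the maximum of $\delta^{-4}$ and of the numbers
$D(A,B)$ over all thin pairs of length at most $\rho$.
\end{definition}

The function $D(\rho)$ is finite and nondecreasing, and it equals $\delta^{-4}$
for $\rho<1/\delta$. The first lemma cuts a set of pairs of frequencies into thin
pairs.

\begin{lemma}\label{lem: whitney}
Let $e$ be a unit vector, $\rho>0$ and $\delta\le\gamma\le1$. Let
$A\subset\Lambda_\TT$ be nonempty. Let $V$ be the set of $(a,a')\in A\times A$
whose difference $z=a-a'$ satisfies
\begin{equation}\label{eq: cone}
|z|\le\rho,\qquad\text{and}\qquad|z\cdot e|\le\gamma|z|\ \text{ if }|z|\ge1/\delta .
\end{equation}
Then there is a set $V'$ with $V\subset V'\subset A\times A$ such that
$H:=\sum_{(a,a')\in V'}u_a\overline{u_{a'}}$ satisfies
\[
\int\frac{|H|^2}{g_A}\lesssim(\gamma/\delta)^4(\log N)^2D(\rho)\int g_A .
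\]
\end{lemma}

\begin{proof}
Let $e^\perp$ be a unit vector orthogonal to $e$. Take nested grids of half-open
squares with sides parallel to $e,e^\perp$ and side lengths $r=2^k/\delta$,
$k\ge0$. Call two squares of the same size adjacent if their closures meet. Any
two points lie in adjacent squares at all sufficiently large scales. By
considering the first such scale, we partition $\RR^2\times\RR^2$ into products
$Q\times Q'$ of two kinds:
\begin{enumerate}
\item[(i)] $Q,Q'$ are adjacent and have side $1/\delta$;
\item[(ii)] $Q,Q'$ have some side $r$ and are not adjacent, but their parents are.
\end{enumerate}
In case (ii), all distances between points of $Q$ and points of $Q'$ lie in
$[r,6r]$. In that case we cut both squares into congruent rectangles, using
$\lceil4/\delta\rceil$ equal parts along $e$ and $\lceil4\gamma/\delta\rceil$
equal parts along $e^\perp$. This refines the partition of $\RR^2\times\RR^2$.

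Let $U_i\times U_i'$ be the members of the refined partition that meet $V$. Put
$A_i:=A\cap U_i$, $B_i:=A\cap U_i'$ and $V':=\bigsqcup_iA_i\times B_i$. Then
$V\subset V'$ and $H=\sum_iu_{A_i}\overline{u_{B_i}}$. We claim that
\begin{equation}\label{eq: claims}
D(A_i,B_i)\lesssim D(\rho),\qquad\sum_i(g_{A_i}+g_{B_i})\lesssim Mg_A,
\quad\text{where }M:=(\gamma/\delta)^2\log N.
\end{equation}

In case (i) we have $|A_i|,|B_i|\lesssim\delta^{-2}$, so the first bound follows
from \eqref{eq: trivial}. In case (ii), let $z_0$ be the difference of a pair in
$V\cap(U_i\times U_i')$. Then $1/\delta\le r\le|z_0|\le\rho$. A unit vector
$n\perp z_0$ therefore satisfies $|n\cdot e^\perp|=|z_0\cdot e|/|z_0|\le\gamma$.
If $z$ is the difference of any other pair in $U_i\times U_i'$, then
\[
|z\cdot n|=|(z-z_0)\cdot n|\le|(z-z_0)\cdot e|+\gamma|(z-z_0)\cdot e^\perp|
\le\frac{\delta r}2+\gamma\,\frac{\delta r}{2\gamma}=\delta r .
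\]
So $(A_i,B_i)$ is thin of length $r\le\rho$, and the first bound holds again.

For the second bound, note that $|z_0\cdot e|\le6\gamma r$ and
$|z_0\cdot e^\perp|\le6r$. Hence each rectangle is paired with
$O((\gamma/\delta)^2)$ others. Each square in case (i) is paired with at most $9$
squares. Since $1\le r\le\operatorname{diam}\Lambda\le6N$ in case (ii), there are
$O(\log N)$ scales. Thus each $a\in A$ lies in $A_i\cup B_i$ for $O(M)$ indices
$i$. This proves \eqref{eq: claims}.

By the Cauchy--Schwarz inequality and \eqref{eq: claims},
\[
\frac{|H|^2}{g_A}\le\frac{\sum_i(g_{A_i}+g_{B_i})}{g_A}
\sum_i\frac{|u_{A_i}u_{B_i}|^2}{g_{A_i}+g_{B_i}}
\lesssim M\sum_i\frac{|u_{A_i}u_{B_i}|^2}{g_{A_i}+g_{B_i}} .
\]
By \eqref{eq: claims} again, the integral of the right side is
$\lesssim M^2D(\rho)\int g_A$.
\end{proof}

The second lemma uses the curvature of the paraboloid to shorten a thin pair.

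\begin{lemma}\label{lem: shorten}
There is an absolute constant $C_1\ge1$ such that
$D(\rho)\lesssim(\log N)^2D(C_1\delta\rho)$ for all $\rho>0$.
\end{lemma}

\begin{proof}
Since $D$ is nondecreasing and at least $\delta^{-4}$, it suffices to bound
$D(A,B)$ for a thin pair of length exactly $\rho$. Let $n$ be the vector in the
definition, and let $e\perp n$ be a unit vector. Fix $\omega\in A$. Every point
of $A\cup B$ is within $12\rho$ of $\omega$. So by \eqref{eq: slow},
Lemma~\ref{lem: weight} applies to $h=g_A+g_B$ with $L(y,s)=(y+2s\omega,\rho s)$
and an absolute constant $C_0$. It gives a weight
\[
w\approx\frac1{g_A+g_B},\qquad
\supp\widehat w\subset\{(\xi,\tau):\ |\xi|\le1,\ |\tau-2\omega\cdot\xi|\le\rho\}.
\]
We expand
\begin{equation}\label{eq: expand}
\int|u_Au_B|^2w=\sum_{a,a'\in A}\ \sum_{b,b'\in B}
\int u_a\overline{u_{a'}}\,u_b\overline{u_{b'}}\,w .
\end{equation}
By \eqref{eq: support}, for $a\in A\cup B$ and $(\xi,\tau)\in\supp\widehat{u_a}$
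we have $\xi=a+O(1)$ and
\[
\tau-2\omega\cdot\xi+|\omega|^2=|\xi-\omega|^2+O(1)=|a-\omega|^2+O(\rho).
\]
Consequently every nonzero term of \eqref{eq: expand} satisfies
\[
b'=b+a-a'+O(1),\qquad
|a-\omega|^2-|a'-\omega|^2+|b-\omega|^2-|b'-\omega|^2=O(\rho).
\]
Replacing $b'$ by $b+a-a'$ changes the last expression by $O(\rho)$ and turns it
into $2(a-a')\cdot(a'-b)$. So $z:=a-a'$ obeys
\[
|z\cdot(a'-b)|\lesssim\rho .
\]
That is, the four frequencies form an approximate rectangle. By thinness,
$|(a'-b)\cdot n|\le\delta\rho$, $|(a'-b)\cdot e|\ge\rho/2$ and
$|z\cdot n|\le2\delta\rho$. It follows that
\[
|z\cdot e|\le2\delta|z\cdot n|+O(1).
\]
Since $\delta\rho\ge1$, there is an absolute constant $C_1$ such that
$|z|\le C_1\delta\rho$, and $|z\cdot e|\le C_1\delta|z|$ if $|z|\ge1/\delta$. This
is \eqref{eq: cone} with $(\rho,\gamma)$ replaced by $(C_1\delta\rho,C_1\delta)$.
By symmetry, $b-b'$ satisfies the same conditions.

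Apply Lemma~\ref{lem: whitney} with these parameters to $A$ and to $B$. We get
sets $V_A',V_B'$ and functions $H_A,H_B$. Every nonzero term of
\eqref{eq: expand} has $(a,a')\in V_A'$ and $(b,b')\in V_B'$. Therefore
\begin{align*}
\int|u_Au_B|^2w=\int H_AH_B\,w
&\lesssim\int\frac{|H_A|^2}{g_A}+\int\frac{|H_B|^2}{g_B}\\
&\lesssim(\log N)^2D(C_1\delta\rho)\int(g_A+g_B).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: L4}]
We may assume that $C_1\delta\le N^{-\epsilon/2}$. Starting from $\rho=6N$, we
apply Lemma~\ref{lem: shorten} $k=\lceil4/\epsilon\rceil$ times and reach a length
at most $6/N<1/\delta$. Hence $D(6N)\lesssim_\epsilon(\log N)^{2k}\delta^{-4}$.
Now use Lemma~\ref{lem: whitney} with $A=\Lambda_\TT$, $\rho=6N$, $\gamma=1$ and
any $e$. Here $V=A\times A$, so $H=|u|^2$. We obtain
\[
\int\frac{|u|^4}g\lesssim_\epsilon\delta^{-8}(\log N)^{2k+2}\int g
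\lesssim_\epsilon N^{9\epsilon}\int g .
\]
This suffices because $\epsilon$ is arbitrary.
\end{proof}

\section{Bushes and two ends}\label{section: bush}

In this section and the next we assume that $[F]_1=1$, and we fix a positive
integer $J$. Give each tube the mass $\mu_T:=|c_T|^2$. By Lemma~\ref{lem: frame},
\begin{equation}\label{eq: masses}
\sum_T\mu_T=\|F\|_2^2\lesssim N^2,\qquad
\sum_m\mu_{T_{a,m}}\le4\quad\text{for each }a\in\Lambda .
\end{equation}
The multiplicity function is $\nu:=\sum_T\mu_T\one_T$. It is bounded, by
\eqref{eq: masses}.

\begin{definition}\label{def: heavy}
Divide $[-2,2]$ into $4J$ intervals of length $1/J$. For each $T\in\TT_0$, choose
among them an interval $I$ that maximizes $\int_{T\cap(\RR^2\times I)}\nu$. Let
$Z_T$ be the maximum, and let $I_T$ be the closed interval of length $3/J$
concentric with $I$. Define
\[
\nu^{\nsim}(x,t):=\sum_{T\in\TT_0:\ t\notin I_T}\mu_T\one_T(x,t).
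\]
\end{definition}

Since $\nu\ge\mu_T>0$ on $T$, we have
\begin{equation}\label{eq: ZT}
0<\int_T\nu\le4JZ_T\qquad(T\in\TT_0).
\end{equation}

\begin{prop}\label{prop: twoends}
$\displaystyle\int(\nu^{\nsim})^{5/2}\lesssim J^2N\log N\,\|F\|_2^2$.
\end{prop}

We need a discrete form of C\'ordoba's estimate for the planar Nikodym maximal
function \cite{Cordoba}. It is proved in Section~\ref{section: lines}.

\begin{lemma}\label{lem: lines}
For each $b\in\Lambda$, let $\ell_b\subset\RR^2$ be a line through $b$, and let
$S_b:=\{a\in\Lambda:\dist(a,\ell_b)\le2J\}$. Then the function
\[
h(a):=\sum_{b\in\Lambda}\frac{\one_{S_b}(a)}{1+|a-b|}
\]
satisfies $\|h\|_{\ell^2(\Lambda)}\lesssim JN\log N$.
\end{lemma}

The tubes through one point form a bush. The next lemma bounds the multiplicity
that they meet away from that point.

\begin{lemma}\label{lem: bush}
Fix $(x_0,t_0)\in\RR^2\times[-2,2]$. For $a\in\Lambda$, let $T_a$ be the tube with
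direction $a$ that contains $(x_0,t_0)$. Put
\[
T_a^*:=T_a\cap\{|t-t_0|\ge1/J\},\qquad\zeta_a:=\int_{T_a^*}\nu .
\]
Then $\|\zeta\|_{\ell^2(\Lambda)}\lesssim JN\log N$.
\end{lemma}

\begin{proof}
Fix a tube $T=T_{b,m}$ and suppose that $(x,t)\in T_a^*\cap T$. Then
$x+2ta-x_0-2t_0a$ and $x+2tb-m$ both lie in $(-1,1)^2$. Subtracting gives
\[
|2(t-t_0)(a-b)-v|\le3,\qquad\text{where }v:=x_0+2t_0b-m .
\]
This has two consequences. First, $t$ is confined to an interval of length
$\lesssim(1+|a-b|)^{-1}$, so $|T_a^*\cap T|\lesssim(1+|a-b|)^{-1}$. Second, since
$|t-t_0|\ge1/J$, the point $a$ is within $2J$ of the line through $b$ parallel to
$v$. (If $v=0$, take any line through $b$.) This line does not depend on $a$.

For each $b$, choose the line $\ell_b$ through $b$ that maximizes
$\sum_{a\in S_b}\zeta_a/(1+|a-b|)$, in the notation of Lemma~\ref{lem: lines}. The
maximum exists because $\Lambda$ has finitely many subsets. By \eqref{eq: masses},
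\[
\sum_a\zeta_a^2=\sum_{b,m}\mu_{T_{b,m}}\sum_a\zeta_a|T_a^*\cap T_{b,m}|
\lesssim\sum_b\sum_{a\in S_b}\frac{\zeta_a}{1+|a-b|}
\le\|\zeta\|_{\ell^2}\|h\|_{\ell^2}.
\]
Lemma~\ref{lem: lines} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: twoends}]
Fix $(x_0,t_0)\in\RR^2\times[-2,2]$. Let $\mathcal U$ be the set of $T\in\TT_0$
that contain this point and satisfy $t_0\notin I_T$. If $T_a\in\mathcal U$, then
the piece of $T_a$ chosen in Definition~\ref{def: heavy} lies in $T_a^*$, so
$Z_{T_a}\le\zeta_a$. Since $\mu_T\le4$, H\"older's inequality and
Lemma~\ref{lem: bush} give
\begin{align*}
\nu^{\nsim}(x_0,t_0)^{3/2}=\Big(\sum_{T\in\mathcal U}\mu_T\Big)^{3/2}
&\le\Big(\sum_{T\in\mathcal U}\mu_TZ_T^2\Big)^{1/2}
\sum_{T\in\mathcal U}\frac{\mu_T}{Z_T}\\
&\lesssim JN\log N\sum_{T\in\TT_0}\frac{\mu_T}{Z_T}\one_T(x_0,t_0).
\end{align*}
Multiply by $\nu^{\nsim}\le\nu$ and integrate. By \eqref{eq: ZT},
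\[
\int(\nu^{\nsim})^{5/2}\lesssim JN\log N\sum_{T\in\TT_0}\frac{\mu_T}{Z_T}\int_T\nu
\lesssim J^2N\log N\sum_T\mu_T .\qedhere
\]
\end{proof}

\section{Estimating the global part}\label{section: global}

For an interval $I$ and a tube $T\in\TT_0$, write $T\sim I$ if $I_T$ meets $I$,
and $T\nsim I$ otherwise. We split $F=F_I^{\sim}+F_I^{\nsim}$ into a local part
and a global part:
\[
F_I^{\sim}:=\sum_{T\sim I}c_T\varphi_T,\qquad
F_I^{\nsim}:=\sum_{T\nsim I}c_T\varphi_T .
\]
At the present scale, Theorem~\ref{thm: induction} asks for the bound
$N^{2p-6}\|F\|_2^2$ on the $p$-th power of the $L^p$ norm. The global part does
better by a power of $N$.

\begin{prop}\label{prop: global}
Let $p=16/5+5\sigma$ with $\sigma>0$. If $I\subset[-2,2]$ is an interval with
$|I|\ge1/N$, then
\[
\int_{\RR^2\times I}|EF_I^{\nsim}|^p\lesssim_pJ^pN^{2p-6-\sigma/2}\|F\|_2^2 .
\]
\end{prop}

\begin{proof}
Convergence in $L^2([-N-2,N+2]^2)$ implies uniform convergence of the extensions.
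So by Fatou's lemma it suffices to prove the bound for $F^\TT$, where $\TT$ is a
finite nonempty set of tubes $T\nsim I$. Define $u$ and $g$ from $\TT$ as in
Subsection~\ref{subsection: weights}. Put $\Omega:=\RR^2\times I$ and
$\Gamma:=J^2\log N$. On $\Omega$ we have $|EF^\TT|\le|u|$.

For $|t|\le2$,
\[
(1+|x+2ta-m|)^{-3}\approx\int\one_{T_{a,m}}(x-y,t)(1+|y|)^{-3}\,dy .
\]
If $t\in I$, then $t\notin I_T$ for every $T\in\TT$. Hence $g(\cdot,t)$ is at most
a constant times the convolution of $\nu^{\nsim}(\cdot,t)$ with the integrable
function $(1+|y|)^{-3}$. Young's inequality and Proposition~\ref{prop: twoends}
give
\begin{equation}\label{eq: g52}
\int_\Omega g^{5/2}\lesssim\Gamma N\|F\|_2^2 .
\end{equation}
We now apply H\"older's inequality. The first factor below is bounded by
Proposition~\ref{prop: L4} and \eqref{eq: mass}, and the second by
Lemma~\ref{lem: L2} and \eqref{eq: g52}:
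\begin{equation}\label{eq: critical}
\int_\Omega|u|^{16/5}
\le\Big(\int_\Omega\frac{|u|^4}{g}\Big)^{3/5}\Big(\int_\Omega|u|^2g^{3/2}\Big)^{2/5}
\lesssim_\epsilon N^\epsilon(\Gamma N)^{2/5}\|F\|_2^2 .
\end{equation}

The gain for $p>16/5$ comes from a pointwise bound. Every point of $\Omega$ lies
in a box of dimensions $1\times1\times N^{-1}$ contained in $\Omega$. By
\eqref{eq: slow}, the values of $g$ on this box are comparable. So \eqref{eq: g52}
and \eqref{eq: masses} imply that $g^{5/2}\lesssim\Gamma N^4$ on $\Omega$. Since
$|u|^2\lesssim N^2g$ by \eqref{eq: major}, we get $|u|^5\lesssim\Gamma N^9$ on
$\Omega$. Together with \eqref{eq: critical}, this gives
\[
\int_\Omega|u|^p\lesssim_{p,\epsilon}
N^\epsilon(\Gamma N)^{2/5}(\Gamma N^9)^\sigma\|F\|_2^2
=\Gamma^{2/5+\sigma}N^{2p-6-\sigma+\epsilon}\|F\|_2^2 .
\]
Take $\epsilon=\sigma/4$, and note that
$\Gamma^{2/5+\sigma}\lesssim_pJ^pN^{\sigma/4}$.
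\end{proof}

\section{Proof of Theorem~\ref{thm: induction}}\label{section: proof}

Fix $p=16/5+5\sigma$ with $\sigma>0$. In this section all constants may depend on
$p$. For $N\ge1$, let $\cA(N)$ be the least constant such that
\[
\|EF\|_{L^p(\RR^2\times[0,1])}\le\cA(N)\,N^{2-6/p}\|F\|_2^{2/p}[F]_1^{1-2/p}
\]
for all $F\in L^2$ supported in $[-N,N]^2$. We have
$\|EF(\cdot,t)\|_2=2\pi\|F\|_2$ and $|EF|\le\|F\|_1\lesssim N^2[F]_1$. Therefore
\begin{equation}\label{eq: base}
\cA(N)\lesssim N^{2/p}.
\end{equation}

Let $\lambda>0$, let $G$ be supported in $[-\lambda N,\lambda N]^2$, and let
$I=[s,s+\lambda^{-2}]$. The function
$F(\xi)=e^{is|\lambda\xi|^2}G(\lambda\xi)$ satisfies
$EG(x,s+t)=\lambda^2EF(\lambda x,\lambda^2t)$, $\|F\|_2=\lambda^{-1}\|G\|_2$ and
$[F]_1=[G]_\lambda$. Hence
\begin{equation}\label{eq: rescale}
\|EG\|_{L^p(\RR^2\times I)}\le\cA(N)(\lambda N)^{2-6/p}\|G\|_2^{2/p}[G]_\lambda^{1-2/p}.
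\end{equation}
Taking $N=R^{1/2}$ and $\lambda=1/N$, we see that Theorem~\ref{thm: induction}
follows once we show that $\cA$ is bounded.

Let $N\ge N_0$, where $N_0$ is large in terms of $p$, and set
\[
\eta:=\frac{\sigma}{10p},\qquad K:=\lceil N^\eta\rceil,\qquad J:=K^3,\qquad
N':=\frac{N+2}{K}.
\]
Since $\eta<1/50$, we have $K^2\le N$ and $1\le N'\le N/2$. Let $F$ be supported
in $[-N,N]^2$ and normalized by $[F]_1=1$. For $-K^{-2}\le s\le1$ let
$I(s):=[s,s+K^{-2}]\subset[-2,2]$. Each $t\in[0,1]$ belongs to $I(s)$ for a set of
$s$ of measure $K^{-2}$. So the triangle inequality in $L^p(dx\,dt\,ds)$ gives
\[
\|EF\|_{L^p(\RR^2\times[0,1])}\le X^{\sim}+X^{\nsim},
\]
where
\[
(X^{\sim})^p:=K^2\int_{-K^{-2}}^1\|EF^{\sim}_{I(s)}\|_{L^p(\RR^2\times I(s))}^p\,ds
\]
and $X^{\nsim}$ is defined in the same way from $F^{\nsim}_{I(s)}$.

\smallskip
\textbf{The global part.} We have $K^{4p+2}\le K^{5p}\lesssim N^{\sigma/2}$. So
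Proposition~\ref{prop: global} gives
\[
(X^{\nsim})^p\lesssim K^{3p+2}N^{2p-6-\sigma/2}\|F\|_2^2
\lesssim K^{-p}N^{2p-6}\|F\|_2^2 .
\]

\textbf{The local part.} By Lemma~\ref{lem: frame}, the function
$G=F^{\sim}_{I(s)}$ is supported in $[-KN',KN']^2$ and satisfies $[G]_K\le1+4/K$.
Apply \eqref{eq: rescale} with $\lambda=K$ and with $N'$ in place of $N$, and then
use Lemma~\ref{lem: frame}(2):
\[
\|EF^{\sim}_{I(s)}\|_{L^p(\RR^2\times I(s))}^p
\le\cA(N')^p(N+2)^{2p-6}(1+4/K)^{p-2}\sum_{T\sim I(s)}|c_T|^2 .
\]
For a fixed tube $T$, the set of $s$ with $T\sim I(s)$ has measure at most
$K^{-2}+3/J=K^{-2}(1+3/K)$. Integrating in $s$ and using
$\sum_T|c_T|^2=\|F\|_2^2$, we obtain
\[
(X^{\sim})^p\le\cA(N')^p(N+2)^{2p-6}(1+4/K)^{p-1}\|F\|_2^2 .
\]

Since $N+2\le(1+2/K)N$, the two parts together give
$\cA(N)\le(1+C/K)\cA(N')+C/K$. In particular,
\[
1+\cA(N)\le(1+CN^{-\eta})(1+\cA(N'))\qquad\text{for all }N\ge N_0 .
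\]
We iterate until the scale falls below $N_0$. Each step at least halves the scale,
so
\[
1+\cA(N)\le\prod_{j\ge0}\big(1+C(2^jN_0)^{-\eta}\big)
\sup_{1\le N''\le N_0}(1+\cA(N'')).
\]
The product converges, and the supremum is finite by \eqref{eq: base}. Thus $\cA$
is bounded. This proves Theorem~\ref{thm: induction}, and with it
Theorem~\ref{thm: main}. \qed

\section{Proof of Lemma~\ref{lem: lines}}\label{section: lines}

Split the lines into two classes, according to the coordinate axis with which they
make the smaller angle. By the triangle inequality and symmetry, it suffices to
treat those $b$ for which $\ell_b$ has slope $\kappa_b\in[-1,1]$. All sums over
$b$ and $b'$ below, including the one defining $h$, are restricted to this class.
For such $b$,
\begin{equation}\label{eq: strip}
a\in S_b\quad\Longrightarrow\quad|a_2-b_2-\kappa_b(a_1-b_1)|\le3J .
\end{equation}
In particular, $S_b$ has $O(J)$ points in each column of $\Lambda$.

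For an integer $i$ with $|i|\le2N$, let
$h_i(a):=\sum_{b:\,b_1=i}\one_{S_b}(a)$. Then
$h(a)\le\sum_ih_i(a)/(1+|a_1-i|)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: columns}
\sum_ah(a)^2\lesssim\log N\sum_i\sum_a\frac{h_i(a)^2}{1+|a_1-i|}
=\log N\sum_{b,b':\ b_1=b_1'}W(b,b'),
\end{equation}
where
\[
W(b,b'):=\sum_{a\in S_b\cap S_{b'}}\frac1{1+|a_1-b_1|}.
\]
Fix $b,b'$ in the same column, and put $k:=|b_2-b_2'|$ and
$\kappa:=|\kappa_b-\kappa_{b'}|\le2$. If $k\le12J$, we use the bound
$W(b,b')\lesssim J\log N$, which follows by summing over columns.

Suppose that $k>12J$ and $a\in S_b\cap S_{b'}$. By \eqref{eq: strip}, the integer
$d=|a_1-b_1|$ satisfies $|\kappa d-k|\le6J$. This forces $\kappa>0$ and
$d\ge k/(2\kappa)$, and it leaves at most $12J/\kappa+1\le14J/\kappa$ values of
$d$. Each value accounts for $O(J)$ points $a$. Hence
\[
W(b,b')\lesssim J\cdot\frac J\kappa\cdot\frac\kappa k=\frac{J^2}k .
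\]
The two cases give $\sum_{b':\,b_1'=b_1}W(b,b')\lesssim J^2\log N$ for each $b$.
There are $O(N^2)$ points $b$, so \eqref{eq: columns} is
$\lesssim J^2N^2(\log N)^2$. \qed

\end{document}
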